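# Vortex limits of circle-valued Mumford–Shah and Ginzburg–Landau energies in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crismale, De Luca and Scala computed the critical and supercritical Γ-limits of a Mumford–Shah energy for circle-valued maps in the plane. We compute the Γ-limit in every dimension and at every energy scale from $|\log\varepsilon|$ upwards, with no constraint on the jump set. In the supercritical regime we also find the next term of the expansion. As a consequence we prove the conjecture of Baldo, Jerrard, Orlandi and Soner on the Ginzburg–Landau energy in dimension $n\ge4$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain. We study
$$F_\varepsilon(u)=\frac12\int_\Omega|\nabla u|^2+\frac1\varepsilon\mathcal H^{n-1}(S_u),\qquad u\in SBV^2(\Omega;\mathbb S^1),$$
$$E_\varepsilon(w)=\int_\Omega\frac12|\nabla w|^2+\frac{W(w)}{\varepsilon^2},\qquad w\in H^1(\Omega;\mathbb C).$$
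Here $S_u$ is the jump set. The potential $W$ is continuous, vanishes on $\mathbb S^1$, and satisfies $W(z)\ge c(1-|z|)^2$ with $c>0$. The standard example is $W_0(z)=\frac14(1-|z|^2)^2$.

### Previous results

The functional $F_\varepsilon$, with $\overline{S_u}$ in place of $S_u$, was introduced for $n=2$ by De Luca, Scala and Van Goethem [DSV], who treated energies of order $|\log\varepsilon|$. Crismale, De Luca and Scala [CDS] removed the closure by a density theorem. Their Theorems 3.3 and 3.4 treat the scales $|\log\varepsilon|^2$ and $N^2$, where $|\log\varepsilon|\ll N\ll\varepsilon^{-1}$.

Both papers confine the jumps to a fixed compact subset of $\Omega$ and use planar tools. In particular, [CDS] names the lack of a ball construction as an obstacle for $n\ge3$. To our knowledge these are the best results on $F_\varepsilon$.

For $E_\varepsilon$, the scale $|\log\varepsilon|$ is understood in all dimensions [JS1, ABO]. The scales between $|\log\varepsilon|$ and $\varepsilon^{-2}$ were treated by Jerrard and Soner [JS2] for $n=2$, and by Baldo, Jerrard, Orlandi and Soner [BJOS] for $n=3$. For $n\ge4$, the lower bounds in [SS1, BJOS] involve the comass of the vorticity. Both the sharp lower bound and the upper bound are left open in [BJOS, Remark 8], where the mass norm is conjectured to be the correct one. We know of no earlier proof.

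### Notation

Throughout, $\varepsilon$ runs through an arbitrary sequence tending to $0$. We write $F_\varepsilon(u;O)$ and $E_\varepsilon(w;O)$ for the energies on a set $O$.

Put $z\times z'=\operatorname{Im}(\bar zz')$, and let $j(u)=u\times\nabla u$, viewed as a 1-form. For $u\in SBV^2(\Omega;\mathbb S^1)$ we have $|j(u)|=|\nabla u|$, and we set
$$\mathbf j(u)=j(u)\,dx+(u^-\times u^+)\,\nu_u\,\mathcal H^{n-1}|_{S_u},\qquad Ju=\tfrac12\,d\,\mathbf j(u).$$
For $n=2$ this is the Jacobian of [DSV, CDS], and the field $T^D_u$ of [CDS] is $\frac12j(u)^\perp$. For $w\in H^1$ we set $Jw=\frac12dj(w)=dw^1\wedge dw^2$. If $v$ is a smooth $\mathbb S^1$-valued map, then
$$j(uv)=j(u)+j(v),\qquad S_{uv}=S_u,\qquad J(uv)=Ju.\tag{1.1}$$

Let $m=\lfloor n/2\rfloor$. Every 2-covector has a normal form $\omega=\sum_{k=1}^m b_k\,e_k\wedge f_k$, with $b_k\ge0$ and $e_1,f_1,\dots,e_m,f_m$ orthonormal. Let $\mathcal K$ be the set of 2-covectors with all $b_k=1$. Elements of $\mathcal K$ are skew matrices of operator norm one, so their scalar product with a unit simple 2-covector is at most one. Hence Federer's *mass norm* is
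$$|\omega|_*=\sum_kb_k=\max_{\Xi\in\mathcal K}\Xi\cdot\omega .\tag{1.2}$$
In particular, $\mathcal K$ spans the space of 2-covectors. For $n\le3$ the mass norm is the Euclidean norm.

For a measure-valued 2-form $\mu$, let $|\mu|_*$ be its variation measure for this norm, and let $\mathbb M(\mu)=|\mu|_*(\Omega)$. The flat norm of a distributional 2-form is
$$\|\mu\|_\flat=\inf\{|\beta|(\Omega):\ \beta\text{ a measure-valued 1-form},\ d\beta=\mu\text{ in }\Omega\}.$$
For $n=2$ it is equivalent to the flat norm of [CDS]. Let $\mathcal B$ be the space of 2-forms with finite mass and finite flat norm. We call $\mu\in\mathcal B$ *quantized* if the $(n-2)$-current $\star\mu/\pi$ is an integral boundary in $\Omega$, as in [ABO].

### New results

Let $g=g_\varepsilon$ be an energy scale. In each regime below, $\mathcal A$ denotes the set of pairs $(\xi,\mu)\in L^2(\Omega;\Lambda^1)\times\mathcal B$ satisfying the stated constraint.

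| Regime | Scale | Constraint |
|---|---|---|
| (R0) | $g/\lvert\log\varepsilon\rvert\to1$ | $d\xi=0$, $\mu$ quantized |
| (R1) | $\lvert\log\varepsilon\rvert\ll g\ll\lvert\log\varepsilon\rvert^2$ | $d\xi=0$ |
| (R2) | $g/\lvert\log\varepsilon\rvert^2\to1$ | $d\xi=2\mu$ |
| (R3) | $g\gg\lvert\log\varepsilon\rvert^2$ | $\mu=0$ |

We write $u_\varepsilon\to(\xi,\mu)$ if
$$\xi_\varepsilon:=\frac{j(u_\varepsilon)}{\sqrt g}\rightharpoonup\xi\ \text{ in }L^2,\qquad \mu_\varepsilon:=\frac{|\log\varepsilon|}{g}Ju_\varepsilon\to\mu\ \text{ in }\|\cdot\|_\flat .$$
Set
$$I(\xi,\mu)=\frac12\int_\Omega|\xi|^2+\mathbb M(\mu).$$

**Theorem A.** *For every $n\ge2$ and in each regime, the following hold.*

(i) *If $F_\varepsilon(u_\varepsilon)\le Cg$, then a subsequence converges to some $(\xi,\mu)\in\mathcal A$.*

(ii) *If $u_\varepsilon\to(\xi,\mu)\in\mathcal A$, then $\liminf F_\varepsilon(u_\varepsilon)/g\ge I(\xi,\mu)$.*

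(iii) *For every $(\xi,\mu)\in\mathcal A$ there are $u_\varepsilon\to(\xi,\mu)$ with $F_\varepsilon(u_\varepsilon)/g\to I(\xi,\mu)$.*

This removes from [CDS] the restriction $n=2$, the confinement of the jumps, and the upper bound on the energy scale. Confined jumps are discussed in Remark 5.

In (R3) the limit does not see the vortices. The next theorem identifies their contribution, and is new also for $n=2$. For a 1-form $a$, let
$$F^a_\varepsilon(u)=\frac12\int_\Omega|j(u)-a|^2+\frac1\varepsilon\mathcal H^{n-1}(S_u).$$

**Theorem B.** *Let $A$ be a $C^1$ one-form on a neighbourhood of $\overline\Omega$. Let $|\log\varepsilon|\ll N\ll\varepsilon^{-2}$ and $L=\log\frac1{\varepsilon\sqrt N}$. With respect to the weak $L^2$ convergence $(j(u_\varepsilon)-NA)/\sqrt{NL}\rightharpoonup\zeta$, the functionals $F^{NA}_\varepsilon/(NL)$ are equicoercive and Γ-converge to*
$$\frac12\int_\Omega|\zeta|^2+\frac12\int_\Omega|dA|_* .$$
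*In particular,*
$$\inf_u\Big\{F_\varepsilon(u)-N\!\int_\Omega A\cdot j(u)\Big\}=-\frac{N^2}2\int_\Omega|A|^2+\frac N2\log\frac1{\varepsilon\sqrt N}\,\Big(\int_\Omega|dA|_*+o(1)\Big).$$

The supercritical Γ-limit alone gives only the first term of this expansion. Our last theorem proves the conjecture of [BJOS].

**Theorem C.** *If $g\ll\varepsilon^{-2}$, then Theorem A holds for $E_\varepsilon$ in every dimension, with $\xi_\varepsilon=j(w_\varepsilon)/(|w_\varepsilon|\sqrt g)$, set equal to $0$ where $w_\varepsilon=0$.*

There are two main tools. Proposition 2 compares $F_\varepsilon$ and $E_\varepsilon$ at fixed $\varepsilon$, and makes a density theorem in $SBV$ unnecessary. Proposition 4 glues vortex lattices by a random construction that works in any dimension.

### Quoted results

Besides standard facts on $BV$ functions, measures and differential forms, we use three results.

**(Q1)** [JS1, Theorem 2.1], in a weakened form. Let $W=W_0$ and $\kappa\in(1,2]$. There is $\alpha=\alpha(\kappa)\in(0,1)$ such that, for bounded open $O\subset\mathbb R^2$, $w\in H^1(O;\mathbb C)$, $\phi\in C^1_c(O)$ and $\varepsilon\le\frac12$,
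$$\Big|\int_O\phi\det\nabla w\Big|\le\kappa\|\phi\|_\infty\frac{E_\varepsilon(w;O)}{|\log\varepsilon|}+C\varepsilon^\alpha\|\phi\|_{C^1}\big(1+E_\varepsilon(w;O)\big).$$
The constant $C$ depends only on $\kappa$ and on an upper bound for $|O|$.

**(Q2)** [ABO, Theorem 1.1]. Let $W=W_0$. If $E_\varepsilon(w_\varepsilon)\le C|\log\varepsilon|$, every distributional limit of $Jw_\varepsilon$ is quantized. Every quantized $\mu$ is such a limit, for a sequence with $E_\varepsilon(w_\varepsilon)/|\log\varepsilon|\to\mathbb M(\mu)$. We use this only in (R0).

**(Q3)** On a bounded Lipschitz domain, the exterior derivative has closed range as an unbounded operator on $L^2$ forms; see [CM].

## 2. Smoothing up to the boundary

We use an inward-shifted mollifier, as in [EG]. By the Lipschitz condition there are a finite open cover $(O_i)$ of $\overline\Omega$ and vectors $v_i$ such that $x+t(v_i-z)\in\Omega$ for $x\in\overline\Omega\cap O_i$, $|z|\le2$ and $0<t\le t_0$. Let $(\chi_i)$ be a subordinate smooth partition of unity on $\overline\Omega$, with compact supports. Put
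$$X=\sum_i\chi_iv_i,\qquad\Psi_{s,z}(x)=x+s(X(x)-z),\qquad\Phi_s=\Psi_{s,0}.$$
For small $s>0$ these maps are diffeomorphisms with derivative $\mathrm{Id}+O(s)$. Performing the displacements $s\chi_i(x)(v_i-z)$ one after another shows that $\Psi_{s,z}(\overline\Omega)\subset\Omega$ for $|z|\le2$. Thus $\Phi_s(\overline\Omega)\subset\Omega_{2s}$, where $\Omega_s=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>s\}$.

Fix a radial mollifier $\rho\in C_c^\infty(B_1)$. For a function or measure-valued form $\beta$ on $\Omega$, define
$$P_s\beta=\Phi_s^*(\rho_s*\beta)=\int\Psi_{s,z}^*\beta\;\rho(z)\,dz .$$
Then $P_s\beta$ is smooth near $\overline\Omega$, and $dP_s=P_sd$. Moreover $P_s\beta\to\beta$ in $L^2$ whenever $\beta\in L^2$.

**Lemma 1.** *For $\mu\in\mathcal B$ and small $s$,*
$$\mathbb M(P_s\mu)\le(1+Cs)\int_{\Omega_{2s}}|\rho_s*\mu|_*\le(1+Cs)\mathbb M(\mu),\qquad\|P_s\mu-\mu\|_\flat\le Cs\,\mathbb M(\mu).$$
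*Moreover, $\{\mu\in\mathcal B:\mathbb M(\mu)\le1\}$ is compact in the flat norm.*

*Proof.* The mass bounds follow by a change of variables and convexity. For a smooth closed form, the homotopy formula gives $\Psi_{s,z}^*\mu-\mu=d\beta_z$, where
$$\beta_z(x)=\int_0^s\mu(\Psi_{t,z}(x))\big(X(x)-z,\ D\Phi_t(x)\,\cdot\,\big)\,dt .$$
Apply this to $\rho_r*\mu$ on $O\Subset\Omega$, with $r$ small, and average in $z$. The resulting primitive has $L^1(O)$ norm at most $Cs\,\mathbb M(\mu)$. Letting $r\to0$ and $O\uparrow\Omega$, weak* compactness gives the flat estimate.

For fixed $s$, the forms $P_s\mu$ with $\mu\in\mathcal B$ and $\mathbb M(\mu)\le1$ are precompact in $L^2$ and have $L^2$ primitives. By (Q3) and the open mapping theorem, $\|\cdot\|_\flat\le C\|\cdot\|_2$ on the $L^2$ range of $d$. Together with the flat estimate, this shows that our set is totally bounded. The forms of finite flat norm constitute a Banach space, being a quotient of the space of measures by a closed subspace. Since $\mathbb M$ is lower semicontinuous, the set is compact. ∎

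## 3. Comparison of the two energies

**Proposition 2.** *For each $\eta\in(0,1]$ there are $K,C,\varepsilon_0>0$, depending only on $\eta,\Omega,W$, such that the following hold for $\varepsilon<\varepsilon_0$.*

(a) *Given $u$ with $e:=F_\varepsilon(u)<\infty$, there is a Lipschitz map $w$ with $|w|\le1$ and $E_{K\varepsilon}(w)\le(1+\eta)e$.*

(b) *Given $w$ with $e:=E_\varepsilon(w)<\infty$, there is $u\in SBV^2(\Omega;\mathbb S^1)$ with $F_{K\varepsilon}(u)\le(1+\eta)e$.*

*In both cases,*
$$\|u-w\|_2\le C\varepsilon\sqrt e,\qquad\big|\mathbf j(u)-j(w)\,dx-D(w\times u)\big|(\Omega)\le C\varepsilon e .\tag{3.1}$$
*In particular, $\|Ju-Jw\|_\flat\le C\varepsilon e$.*

*Proof.* (a) For nonnegative numbers,
$$x\le\min\{p+q,M\}\quad\Longrightarrow\quad x^2\le p^2+2Mq.\tag{3.2}$$
Indeed, if $x>p$, then $(x-p)(x+p)\le2Mq$.

On $\Omega_s$ put
$$u_s=\rho_s*u,\qquad p_s=\rho_s*|\nabla u|,\qquad q_s=2\rho_s*(\mathcal H^{n-1}|_{S_u}).$$
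Then $|\nabla u_s|\le\min\{p_s+q_s,\,C_0/s\}$, where $C_0=\|\nabla\rho\|_1$. Choose $s=2C_0\varepsilon$. By (3.2),
$$\frac12\int_{\Omega_s}|\nabla u_s|^2\le\frac12\int_\Omega|\nabla u|^2+\frac{2C_0}s\mathcal H^{n-1}(S_u)=e .$$
Hence $w_0=P_su$ satisfies $|w_0|\le1$ and $\frac12\int_\Omega|\nabla w_0|^2\le(1+C\varepsilon)e$.

Next let $O\Subset\Omega$ and $|z|\le1$. For small $r$ we have, on $O$,
$$|u_r\circ\Psi_{s,z}-u_r|\le\min\Big\{2,\ C\int_0^s(p_r+q_r)\circ\Psi_{t,z}\,dt\Big\}.$$
Apply (3.2) and Cauchy–Schwarz, and integrate over $O$. Letting $r\to0$ and then $O\uparrow\Omega$ gives
$$\|u\circ\Psi_{s,z}-u\|_2^2\le Cs^2\int_\Omega|\nabla u|^2+Cs\,\mathcal H^{n-1}(S_u)\le C\varepsilon^2e .$$
Averaging in $z$, we obtain $\|w_0-u\|_2^2\le C\varepsilon^2e$.

For $\delta\in(0,\frac14)$, let $w=w_0/\max\{|w_0|,1-\delta\}$. The map applied to $w_0$ fixes $\mathbb S^1$ and is $(1-\delta)^{-1}$-Lipschitz, so $|w-u|\le2|w_0-u|$. Also $W(w)$ is bounded, and vanishes unless $|w_0-u|>\delta$. Therefore
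$$E_{K\varepsilon}(w)\le\Big(\frac{1+C\varepsilon}{(1-\delta)^2}+\frac C{\delta^2K^2}\Big)e .$$
Choose $\delta$ small, then $K$ large and $\varepsilon_0$ small.

(b) We have $\|1-|w|\|_2\le C\varepsilon\sqrt e$. For $\delta\in(0,\frac14)$, the coarea formula gives
$$\int_{1-2\delta}^{1-\delta}\operatorname{Per}(\{|w|>t\};\Omega)\,dt\le\delta^{-1}\|1-|w|\|_2\|\nabla w\|_2\le C\delta^{-1}\varepsilon e .$$
Choose a level $t$ in this interval with perimeter at most $C\delta^{-2}\varepsilon e$. Set $u=w/|w|$ on $\{|w|>t\}$ and $u=1$ elsewhere. Then $u\in SBV^2$, $|u-w|\le2\delta^{-1}|1-|w||$, and
$$F_{K\varepsilon}(u)\le\Big(\frac1{(1-2\delta)^2}+\frac C{\delta^2K}\Big)e .$$
Again choose $\delta$ small and then $K$ large.

It remains to prove the second estimate in (3.1). In both cases $w\times u=\hat w\times u$, where $\hat w=w/\max\{1,|w|\}\in H^1\cap L^\infty$. So $w\times u$ belongs to $SBV$, is bounded by $1$, and jumps only on $S_u$ up to a null set. The singular part of the measure in (3.1) thus has variation at most $3\mathcal H^{n-1}(S_u)\le C\varepsilon e$. Its absolutely continuous part is
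$$j(u)-j(w)-\nabla(w\times u)=(u-w)\times(\nabla u+\nabla w),$$
whose $L^1$ norm is at most $C\varepsilon e$. ∎

## 4. Compactness and the lower bound

In this section $W=W_0$. Let $\Xi=\sum_ke_k\wedge f_k\in\mathcal K$, let $O\subset\Omega$ be open, and let $\phi\in C_c^1(O)$. Apply (Q1), with parameter $\sqrt m\,\varepsilon$, on the planes parallel to $e_k,f_k$. Integrate over these planes and sum over $k$. By orthogonality,
$$\sum_{k=1}^m\Big(\frac{|\partial_{e_k}w|^2+|\partial_{f_k}w|^2}2+\frac{W_0(w)}{m\varepsilon^2}\Big)\le\frac{|\nabla w|^2}2+\frac{W_0(w)}{\varepsilon^2}.$$
Consequently, for small $\varepsilon$,
$$\Big|\int\phi\;\Xi\cdot Jw\Big|\le\kappa\|\phi\|_\infty\frac{E_\varepsilon(w;O)}{|\log(\sqrt m\,\varepsilon)|}+C\varepsilon^\alpha\|\phi\|_{C^1}\big(1+E_\varepsilon(w)\big).\tag{4.1}$$
Using $m$ orthogonal planes at once is what produces the mass norm.

### Proof of Theorem A(i)

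The forms $\xi_\varepsilon$ are bounded in $L^2$. Let $w_\varepsilon$ be given by Proposition 2(a) with $\eta=1$, and put $\mu'_\varepsilon=|\log\varepsilon|Jw_\varepsilon/g\in\mathcal B$. Then
$$\|\mu_\varepsilon-\mu'_\varepsilon\|_\flat\le C\varepsilon|\log\varepsilon|,\qquad\mathbb M(\mu'_\varepsilon)\le C|\log\varepsilon| .$$

Take $\kappa=2$ and $r=\varepsilon^{\alpha/2}$. Apply (4.1), with parameter $K\varepsilon$, to $\rho_r*\phi$, where $\phi\in C_c(\Omega_{2r})$ and $|\phi|\le1$. This test function has $C^1$ norm at most $C/r$. Since $\mathcal K$ contains a basis,
$$\int_{\Omega_{2r}}|\rho_r*\mu'_\varepsilon|_*\le C+C\varepsilon^{\alpha/2}|\log\varepsilon|\le C .$$
Lemma 1 now gives
$$\mathbb M(P_r\mu'_\varepsilon)\le C,\qquad\|\mu_\varepsilon-P_r\mu'_\varepsilon\|_\flat\le C\varepsilon^{\alpha/2}|\log\varepsilon| .\tag{4.2}$$
By the compactness in Lemma 1, a subsequence satisfies $u_\varepsilon\to(\xi,\mu)$ with $\mu\in\mathcal B$.

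The jump part of $\mathbf j(u_\varepsilon)$ has variation at most $C\varepsilon g$. Hence
$$\Big\|2\mu_\varepsilon-\frac{|\log\varepsilon|}{\sqrt g}\,d\xi_\varepsilon\Big\|_\flat\le C\varepsilon|\log\varepsilon| .\tag{4.3}$$
This gives $d\xi=0$ in (R0) and (R1), $d\xi=2\mu$ in (R2), and $\mu=0$ in (R3). In (R0), $\mu$ is quantized by (Q2). ∎

The next lemma separates the two parts of the limit energy.

**Lemma 3.** *Let $\zeta_\varepsilon\rightharpoonup\zeta$ in $L^2(\Omega;\mathbb R^n)$, and let $\sigma_\varepsilon,\mathfrak m$ be finite nonnegative measures. Suppose that, for every ball $B\Subset\Omega$ and every $c\in\mathbb R^n$,*
$$\liminf\Big(\frac12\int_B|\zeta_\varepsilon-c|^2+\sigma_\varepsilon(B)\Big)\ge\mathfrak m(B).$$
*Then*
$$\liminf\Big(\frac12\int_\Omega|\zeta_\varepsilon|^2+\sigma_\varepsilon(\Omega)\Big)\ge\mathfrak m(\Omega)+\frac12\int_\Omega|\zeta|^2 .$$

*Proof.* We may assume that the last liminf is a finite limit, and that $\frac12|\zeta_\varepsilon|^2dx+\sigma_\varepsilon$ converges weakly* to $\nu$. Then $\frac12|\zeta_\varepsilon-c|^2dx+\sigma_\varepsilon$ converges to
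$$\nu_c=\nu+(\tfrac12|c|^2-c\cdot\zeta)\,dx .$$
By hypothesis, $\nu_c(\overline B)\ge\mathfrak m(B)$ for every ball $B\Subset\Omega$. Besicovitch's theorem gives $\nu_c\ge\mathfrak m$. Taking $c=0$ shows that $\nu-\mathfrak m\ge0$. Taking all rational $c$ shows that the Lebesgue density of $\nu-\mathfrak m$ is a.e. at least $\sup_c(c\cdot\zeta-\frac12|c|^2)=\frac12|\zeta|^2$. ∎

### Proof of Theorem A(ii)

We first show that
$$\liminf F_\varepsilon(u_\varepsilon)/g\ge\mathbb M(\mu).\tag{4.4}$$
We may assume that the left side is a finite limit $\ell$. Fix $\eta$ and take $w_\varepsilon$ from Proposition 2(a). Along a subsequence, the energy densities of $E_{K\varepsilon}(w_\varepsilon)/g$ converge weakly* to a measure $\sigma$ with $\sigma(\Omega)\le(1+\eta)\ell$.

Pass to the limit in (4.1) and let $\kappa\downarrow1$. This gives $|\Xi\cdot\mu|(O)\le\sigma(\overline O)$ for all open $O\Subset\Omega$. By regularity, $|\Xi\cdot\mu|\le\sigma$ for every $\Xi\in\mathcal K$. Thus $\mu=f\sigma$, and $\sigma$-a.e. we have $\Xi\cdot f\le1$ for all $\Xi$ in a countable dense subset of $\mathcal K$. By (1.2), $|f|_*\le1$. Letting $\eta\to0$ proves (4.4).

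Now apply (4.4) on a ball $B\Subset\Omega$ to the maps $u_\varepsilon e^{-i\sqrt g\,c\cdot x}$. By (1.1), this is the hypothesis of Lemma 3 with
$$\zeta_\varepsilon=\xi_\varepsilon,\qquad\sigma_\varepsilon=(\varepsilon g)^{-1}\mathcal H^{n-1}|_{S_{u_\varepsilon}},\qquad\mathfrak m=|\mu|_* .$$
The conclusion of that lemma is (ii). ∎

## 5. Gluing vortex lattices at random

Planar periodic vortex lattices are classical test configurations; see [SS2]. We take products of them in orthogonal planes and join these through a random field. The averaging is in the spirit of the Federer–Fleming and Hardt–Kinderlehrer–Lin projection arguments, which are also used in [ABO].

**Proposition 4.** *Let $N\to\infty$ with $\tau:=\varepsilon\sqrt N\to0$, and put $L=|\log\tau|$. Let $A\in C^1_c(\mathbb R^n;\Lambda^1)$, and suppose that $\|A_\varepsilon-A\|_{C^1(\mathbb R^n)}\to0$. Then there are $u_\varepsilon\in SBV^2(\Omega;\mathbb S^1)$ such that*
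$$\limsup\frac{F_\varepsilon^{NA_\varepsilon}(u_\varepsilon)}{NL}\le\frac12\mathbb M(dA),\qquad\|j(u_\varepsilon)-NA_\varepsilon\|_{1}=o\big(\min\{N,\sqrt{NL}\}\big).\tag{5.1}$$

*Proof.* Fix $R\ge4$. Below, $\varepsilon$ is small depending on $R$. The constants $C$ do not depend on $R$, on $\varepsilon$, or on the random parameters.

**Step 1: rescaling.** Set
$$\widetilde\Omega=\sqrt N\,\Omega,\qquad a(y)=\sqrt N\,A_\varepsilon(y/\sqrt N),\qquad\nabla_a=\nabla-ia .$$
Then $|\nabla a|\le C$. For $u(x)=v(\sqrt Nx)$,
$$F_\varepsilon^{NA_\varepsilon}(u)=N^{1-n/2}F^a_\tau(v;\widetilde\Omega),\qquad\|j(u)-NA_\varepsilon\|_1=N^{(1-n)/2}\|j(v)-a\|_{L^1(\widetilde\Omega)}.\tag{5.2}$$
Tile $\mathbb R^n$ by cubes $Q$ of side $R$. Let $a_Q$ be the first-order Taylor polynomial of $a$ at the centre of $Q$. Since $\nabla A$ is uniformly continuous, for small $\varepsilon$ we have
$$|a-a_Q|\le1,\qquad|da-da_Q|_*\le1/R\qquad\text{on every }Q.\tag{5.3}$$

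**Step 2: a lattice in each cube.** Let $H$ be a $\mathbb Z^2$-periodic solution of $\Delta H=2\pi(\sum_{p\in\mathbb Z^2}\delta_p-1)$ on $\mathbb R^2$. Put
$$\beta_0=-\partial_2H\,dy_1+\partial_1H\,dy_2,\qquad a_0=2\pi y_1\,dy_2 .$$
Since $H-\log|y|$ is smooth near $0$,
$$|\beta_0(y)|\le\operatorname{dist}(y,\mathbb Z^2)^{-1}+C.\tag{5.4}$$
The form $a_0+\beta_0$ is closed off $\mathbb Z^2$, with periods in $2\pi\mathbb Z$. Hence it equals $j(\theta)$ for a smooth map $\theta:\mathbb R^2\setminus\mathbb Z^2\to\mathbb S^1$.

Choose independent uniform random variables $z_1,\dots,z_m\in(0,1)^2$ and $\vartheta\in(0,2\pi)$. For each $Q$, write $da_Q=\sum_kb_k\,e_k\wedge f_k$ in normal form. Note that $b_k\le C$. Define
$$T_k(y)=\sqrt{\frac{b_k}{2\pi}}\,(e_k\cdot y,\ f_k\cdot y)+z_k,\qquad r_k=\operatorname{dist}(T_k,\mathbb Z^2),\qquad r=\min_kr_k .$$
Since $d(T_k^*a_0)=b_k\,e_k\wedge f_k$, we have $a_Q-\sum_kT_k^*a_0=d\varphi$ for a polynomial $\varphi$ with $\varphi(0)=0$. Put
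$$V_Q=e^{i(\vartheta+\varphi)}\prod_{k=1}^m\theta\circ T_k,\qquad U_Q=r\,V_Q,$$
with $U_Q=0$ where $r=0$. Then
$$j(V_Q)-a_Q=\sum_kT_k^*\beta_0,\tag{5.5}$$
and the summands are pointwise orthogonal. By (5.3)–(5.5), $U_Q$ is Lipschitz on $Q$ and satisfies $|U_Q|+|\nabla_aU_Q|\le C$ there.

For fixed $y$, the point $T_k(y)$ is uniformly distributed modulo $\mathbb Z^2$, even if $b_k=0$. Thus $r_k(y)\in[0,1]$ has probability density at most $2\pi t$ at $t$, and $r(y)$ has density at most $2\pi mt$. The phase $\vartheta$ is uniform and independent of the $z_k$. So $U_Q(y)$ has a probability density on $\mathbb C$ bounded by $m$.

**Step 3: gluing.** Fix $\psi\in C_c^\infty(\mathbb R^n)$ equal to $1$ on $[0,1]^n$. Let $\gamma_p$, $p\in\mathbb Z^n$, be uniform in the unit disc, independent of each other and of the previous variables. Set
$$G(y)=\sum_p\gamma_p\,\psi(y-p)\,e^{ia(p)\cdot y}.$$
Since $|\nabla a|\le C$, we have $|G|+|\nabla_aG|\le C$. At each $y$, some $\gamma_p$ has a coefficient of modulus one. Conditioning on the others shows that $G(y)$ has density at most $1/\pi$.

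On each $Q$, define
$$\chi=\min\{1,\operatorname{dist}(\cdot,\partial Q)\},\qquad U=\chi U_Q+(1-\chi)G .$$
The map $U$ is locally Lipschitz on $\mathbb R^n$. At each point one of the two weights is at least $\frac12$, and $U_Q(y)$ and $G(y)$ are independent. Therefore
$$|U|+|\nabla_aU|\le C,\qquad U(y)\text{ has probability density at most }C\text{ for every }y.\tag{5.6}$$

Let $Z=j(U/|U|)-a$ on $\{|U|>\tau\}$, and $Z=0$ elsewhere. Where $U\ne0$,
$$|\nabla_aU|^2=\big|\nabla|U|\big|^2+|U|^2\,\big|j(U/|U|)-a\big|^2 .$$
Hence $|\nabla|U||\le C$ and $|Z|\le C/|U|$. By (5.6),
$$\mathbb P(|U(y)|\le2\tau)\le C\tau^2,\qquad\mathbb E|Z(y)|\le C,\qquad\mathbb E|Z(y)|^2\le CL.\tag{5.7}$$
The first bound holds at every $y$, and the other two almost everywhere.

In the interior of $\{\chi=1\}$ we have $U=U_Q$. There, (5.3)–(5.5) and orthogonality give
$$|Z|^2\le\sum_k\frac{b_k}{2\pi}\,\frac{\mathbf 1_{\{r_k>\tau\}}}{r_k^2}+\frac Cr .$$
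Since $\int_\tau^1t^{-2}\,2\pi t\,dt=2\pi L$, at such points
$$\mathbb E|Z(y)|^2\le L\sum_kb_k+C=L\,|da_Q|_*+C .$$
The set $\widetilde\Omega\cap\{\chi<1\}$ has volume at most $CN^{n/2}/R$. Using (5.7) on this set and (5.3) on its complement, we obtain, for small $\varepsilon$,
$$\mathbb E\int_{\widetilde\Omega}|Z|^2\le N^{n/2}L\,\big(\mathbb M(dA)+C/R\big).\tag{5.8}$$

**Step 4: filling the cores.** For each outcome, the coarea formula provides $t\in(\tau,2\tau)$ with
$$\operatorname{Per}(\{|U|>t\};\widetilde\Omega)\le C\tau^{-1}\big|\widetilde\Omega\cap\{|U|\le2\tau\}\big| .$$
Set $v=U/|U|$ on $\{|U|>t\}$. On the rest of each unit cube $p+[0,1)^n$, set $v(y)=e^{ia(p)\cdot y}$. Then $v\in SBV^2(\widetilde\Omega;\mathbb S^1)$ and $|j(v)-a|\le\max\{|Z|,C\}$.

Let $\Sigma$ be the union of the faces of the unit cubes. Up to a null set, $v$ jumps only on $\partial^*\{|U|>t\}$ and on $\Sigma\cap\{|U|\le2\tau\}$. Hence $F^a_\tau(v;\widetilde\Omega)\le Y$, where
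$$Y=\frac12\int_{\widetilde\Omega}|Z|^2+C|\widetilde\Omega|+\frac C{\tau^2}\big|\widetilde\Omega\cap\{|U|\le2\tau\}\big|+\frac1\tau\mathcal H^{n-1}\big(\widetilde\Omega\cap\Sigma\cap\{|U|\le2\tau\}\big).$$
The random variable $Y$ does not depend on the choice of $t$. By (5.7), its last three terms have expectation at most $CN^{n/2}$. So (5.7) and (5.8) give, for small $\varepsilon$,
$$\mathbb E\Big[\frac YL+\frac1R\int_{\widetilde\Omega}|Z|\Big]\le N^{n/2}\Big(\frac12\mathbb M(dA)+\frac CR\Big).$$
Choose an outcome for which the bracket is at most its expectation. By (5.2), the corresponding map $u$ satisfies
$$\frac{F_\varepsilon^{NA_\varepsilon}(u)}{NL}\le\frac12\mathbb M(dA)+\frac CR,\qquad\|j(u)-NA_\varepsilon\|_1\le CR\sqrt N .$$
Since $N,L\to\infty$, letting $R\to\infty$ sufficiently slowly proves (5.1). ∎

## 6. Recovery sequences and the Ginzburg–Landau energy

### Proof of Theorem A(iii)

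By (ii), it suffices to bound the limsup. An energy bound gives an $L^2$ bound on $\xi_\varepsilon$, and the weak topology is metrizable on bounded sets. Diagonal arguments are therefore available.

Let $A$ be smooth near $\overline\Omega$, and extend it from a smaller neighbourhood to a compactly supported form. For $1\ll N\ll\varepsilon^{-2}$, apply Proposition 4 with $A_\varepsilon=A$. The resulting maps satisfy $\mathcal H^{n-1}(S_{u_\varepsilon})\le C\varepsilon NL=o(N)$. Hence
$$\frac{j(u_\varepsilon)}N\to A\ \text{ in }L^1,\qquad\frac{Ju_\varepsilon}N\to\frac12dA\ \text{ in }\|\cdot\|_\flat .\tag{6.1}$$
Expanding the square in $F_\varepsilon^{NA}$ gives
$$F_\varepsilon(u_\varepsilon)\le\frac{N^2}2\Big(\int_\Omega|A|^2+o(1)\Big)+\frac{NL}2\big(\mathbb M(dA)+o(1)\big).\tag{6.2}$$

**Regime (R2).** Take $N=|\log\varepsilon|$, so that $N^2\sim NL\sim g$. Then (6.1) and (6.2) give a recovery sequence for $(A,\frac12dA)$. For general $(\xi,\mu)\in\mathcal A$, take $A=P_s\xi$, use Lemma 1, and let $s\to0$.

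**Regime (R3).** By density we may assume that $\xi=A$ is smooth. Take $N=\sqrt g$. For the indices with $N\le\varepsilon^{-1}$, use (6.1) and (6.2), noting that $L\le|\log\varepsilon|\ll N$.

For the indices with $N>\varepsilon^{-1}$, tile space by cubes $Q$ of side $\sqrt\varepsilon$ with centres $x_Q$, and put $u_\varepsilon=e^{iNA(x_Q)\cdot x}$ on $Q$. Then $j(u_\varepsilon)/N\to A$ in $L^\infty$, and the jump energy is at most $C\varepsilon^{-3/2}=o(g)$. In both cases $\mu_\varepsilon\to0$ by (4.3).

**Regime (R1), with $\xi=0$.** Take $N=g/|\log\varepsilon|$, so that $NL\sim g$ and $N^2\ll g$. We obtain a recovery sequence for $(0,\frac12dA)$. For general $\mu=\frac12d\beta\in\mathcal B$, take $A=P_s\beta$ and use Lemma 1.

**Regime (R0), with $\xi=0$.** Fix $\eta$, and apply Proposition 2(b) to the recovery sequence of (Q2) at parameter $\varepsilon/K$. This gives $\limsup F_\varepsilon(u_\varepsilon)/g\le(1+\eta)\mathbb M(\mu)$. Also $\mu_\varepsilon\to\mu$ in distributions, hence in flat norm by (i). Let $\eta\to0$ diagonally. By (i) and (ii), every weak limit point of $\xi_\varepsilon$ is then zero.

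**Adding a closed form in (R0) and (R1).** Replacing $\xi$ by $P_s\xi$, we may assume that $\xi$ is smooth and closed on a smooth compact neighbourhood $O$ of $\overline\Omega$. The space $H^1(O;\mathbb R)$ has a finite basis of integral classes. So $\xi=d\varphi+\sum_lc_l\,j(v_l)$, with $c_l\in\mathbb R$ and smooth maps $v_l:O\to\mathbb S^1$. Put
$$v_\varepsilon=e^{i\sqrt g\,\varphi}\prod_lv_l^{\lfloor\sqrt g\,c_l\rfloor}.\tag{6.3}$$
Then $j(v_\varepsilon)/\sqrt g\to\xi$ smoothly. If $u_\varepsilon$ is a recovery sequence for $(0,\mu)$, then (1.1) shows that $u_\varepsilon v_\varepsilon$ is one for $(\xi,\mu)$. The cross term in the energy vanishes in the limit because $j(u_\varepsilon)/\sqrt g\rightharpoonup0$. ∎

**Remark 5 (confined jumps).** The critical theorem of [CDS] imposes $\overline{S_u}\subset\overline{\Omega'}$ for a fixed $\Omega'\Subset\Omega$, which forces $\operatorname{spt}\mu\subset\overline{\Omega'}$. If $\Omega'$ is Lipschitz, our recovery sequence in (R2) can respect this constraint for every such $\mu$, in any dimension.

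Indeed, choose the field $X$ of Section 2 for the set $\Omega\setminus\overline{\Omega'}$; it also works for $\Omega$. Then $A=P_s\xi$ is closed near $\overline\Omega\setminus\Omega'$. Take $N=\sqrt g$. Formula (6.3) gives maps $v_\varepsilon$ and forms $A_\varepsilon\to A$ in $C^1$, with $j(v_\varepsilon)=NA_\varepsilon$ near that set. In Proposition 4, replace $U$ by
$$\chi'U+(1-\chi')\,v_\varepsilon(\cdot/\sqrt N),\qquad\chi'=\min\{1,\operatorname{dist}(\cdot,\mathbb R^n\setminus\sqrt N\,\Omega')\}.$$
Its covariant gradient is bounded. Where $\chi'$ is below a small fixed constant, its modulus is at least $\frac12$, and elsewhere it has bounded probability density. So (5.7) persists. The new transition layer has volume $o(N^{n/2})$, and outside $\sqrt N\,\overline{\Omega'}$ we have $Z=0$ and no jumps. The rest of the proof is unchanged.

### Proof of Theorem C

Suppose that $u$ and $w$ are related as in Proposition 2, with $e\le Cg$. Then
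$$\frac{|\log\varepsilon|}g\|Ju-Jw\|_\flat\to0,\qquad\|w\times u\|_2\le C\varepsilon\sqrt g,\qquad\Big\|j(w)-\frac{j(w)}{|w|}\Big\|_1\le C\varepsilon g .$$
Since $\varepsilon g=o(\sqrt g)$, (3.1) shows that $(j(u)-j(w)/|w|)/\sqrt g$ tends to zero in distributions. It is bounded in $L^2$, so it tends to zero weakly. Thus the two sequences have the same limits $(\xi,\mu)$. Multiplying $\varepsilon$ by a constant changes neither the regime nor these limits.

For compactness and the lower bound, apply Proposition 2(b) and then Theorem A at parameter $K\varepsilon$. This gives $(1+\eta)\liminf E_\varepsilon(w_\varepsilon)/g\ge I(\xi,\mu)$ for every $\eta\in(0,1]$.

For the upper bound, apply Proposition 2(a) to a recovery sequence for $F_{\varepsilon/K}$. This gives $\limsup E_\varepsilon(w_\varepsilon)/g\le(1+\eta)I(\xi,\mu)$. Let $\eta\to0$ diagonally. ∎

The normalized Jacobians also converge in $W^{-1,p}$ for $1<p<n/(n-1)$, as in the formulation of [BJOS]. By (4.2) and Proposition 2, they are sums of a bounded sequence of measures and a remainder of mass $O(|\log\varepsilon|)$ and flat norm $O(\varepsilon^{\alpha/2}|\log\varepsilon|)$. The first part is precompact in $W^{-1,p}$, and the second tends to zero there by interpolation.

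## 7. Proof of Theorem B

Equicoercivity is immediate from the definition of $F_\varepsilon^{NA}$. Note that $L\to\infty$ and $L\le|\log\varepsilon|\ll N$.

**Upper bound.** By density we may take $\zeta\in C_c^\infty(\Omega;\Lambda^1)$. Extend $A$ with compact support, and apply Proposition 4 with $A_\varepsilon=A+\sqrt{L/N}\,\zeta$. The forms
$$\zeta'_\varepsilon=\frac{j(u_\varepsilon)-NA_\varepsilon}{\sqrt{NL}}$$
are bounded in $L^2$ and tend to zero in $L^1$, hence weakly in $L^2$. Since $(j(u_\varepsilon)-NA)/\sqrt{NL}=\zeta'_\varepsilon+\zeta$, expanding the square gives the upper bound.

**Lower bound.** We claim that, for every ball $B\Subset\Omega$ and every sequence $u_\varepsilon$,
$$\liminf\frac{F_\varepsilon^{NA}(u_\varepsilon;B)}{NL}\ge\frac12\int_B|dA|_* .\tag{7.1}$$
Applied to $u_\varepsilon e^{-i\sqrt{NL}\,c\cdot x}$, this verifies the hypothesis of Lemma 3 with $\mathfrak m=\frac12|dA|_*\,dx$. That lemma then gives the full lower bound.

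To prove (7.1), we blow up to a scale at which the problem is critical. This idea is used for the planar Ginzburg–Landau energy in [SS2, Chapter 8]. Fix $M\ge1$ and put
$$h=\sqrt{ML/N}\to0,\qquad\tilde\varepsilon=\varepsilon/h=e^{-L}/\sqrt{ML}.$$
Then $|\log\tilde\varepsilon|/L\to1$. For $x\in B$ and $y$ in the unit ball $B_1$, define
$$\tilde u(y)=u_\varepsilon(x+hy)\,e^{-iNhA(x)\cdot y},\qquad\tilde A(y)=Nh\big(A(x+hy)-A(x)\big).$$
We have $\tilde A/L\to MA_x$ uniformly, where $A_x(y)=DA(x)y$. A change of variables gives
$$\frac{F_\varepsilon^{NA}(u_\varepsilon;B_h(x))}{NL\,h^n}=\frac{F_{\tilde\varepsilon}^{\tilde A}(\tilde u;B_1)}{ML^2}.\tag{7.2}$$

Along any subsequence on which (7.2) is bounded, $F_{\tilde\varepsilon}(\tilde u;B_1)/L^2$ is bounded too. Apply Theorem A(i) and (ii) on $B_1$, in regime (R2) with $g=L^2$. Write the weak limit of $j(\tilde u)/L$ as $M\xi$, and expand the square. We find that the liminf of (7.2) is at least
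$$f_M(x):=\inf_{\xi\in L^2(B_1;\Lambda^1)}\Big\{\frac M2\int_{B_1}|\xi-A_x|^2+\frac12|d\xi|_*(B_1)\Big\}.$$

The function $f_M$ is upper semicontinuous in $x$ and nondecreasing in $M$. Testing with $\xi=A_x$ gives $f_M(x)\le\frac12|B_1|\,|dA(x)|_*$. Consequently, almost minimizers converge to $A_x$ in $L^2$ as $M\to\infty$. By lower semicontinuity of the mass,
$$f_M(x)\uparrow\tfrac12|B_1|\,|dA(x)|_* .$$

For $B'\Subset B$ and small $h$, Fubini's theorem gives
$$\int_{B'}F_\varepsilon^{NA}(u_\varepsilon;B_h(x))\,dx\le|B_1|\,h^nF_\varepsilon^{NA}(u_\varepsilon;B).$$
By Fatou's lemma, the left side of (7.1) is at least $|B_1|^{-1}\int_{B'}f_M$. Letting $M\to\infty$ and $B'\uparrow B$ proves (7.1).

Finally, Γ-convergence and equicoercivity give $\inf F_\varepsilon^{NA}=\frac12NL\,(\mathbb M(dA)+o(1))$. The stated expansion follows from
$$F_\varepsilon(u)-N\int_\Omega A\cdot j(u)=F_\varepsilon^{NA}(u)-\frac{N^2}2\int_\Omega|A|^2 .\qquad∎$$
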